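\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\ep}{\varepsilon}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\qed}{\hfill$\blacksquare$\medskip}

\begin{document}

\title{\bf The Minimal High-Energy Growth of Tree Amplitudes for Massive Particles of Arbitrary Integer Spin}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The four-point tree amplitude of a massive spinning particle grows as a power of the energy. Bonifacio and Hinterbichler conjectured that, for a single particle of integer spin $J$ in four dimensions, the smallest possible power is $3J$ for even $J$ and $3J+1$ for odd $J$. They proved this for $J\le 2$. We prove it for all $J\ge 3$. We also allow the exchange of any finite set of particles, of arbitrary masses and spins, and show that a non-zero cubic coupling forces the power to be at least $4J-6$. It follows that there is no Higgs mechanism with finitely many particles for $J\ge 3$. For $J\ge 6$ the additional particles cannot lower the minimal power at all.
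\end{abstract}

\section{Introduction}

The polarization tensors of a massive particle grow with its energy, and in general so do its tree amplitudes. If the four-point amplitude behaves like $E^d$ at fixed angle, with $d>0$, then perturbation theory fails at a finite energy. One can try to lower $d$ by tuning the interactions, or by adding particles to be exchanged. For spin 1, tuning gives nothing better than $d=4$, and adding a scalar gives the Higgs mechanism. For spin 2, tuning lowers the generic value $d=10$ of massive gravity to $d=6$ \cite{AGS}, \cite{dRGT}.

Bonifacio and Hinterbichler \cite{BH} asked for the smallest $d$ of a non-zero amplitude when all local interactions with finitely many derivatives are allowed. By an explicit analysis of all vertices they showed that $4$ and $6$ are the minimal values for a single particle of spin 1 and 2. For integer spin $J$ they conjectured the value
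\begin{equation}\label{dJ}
d_J=3J\quad (J\ \text{even}),\qquad d_J=3J+1\quad (J\ \text{odd}).
\end{equation}
A spin-3 theory with $d=10$ is studied in \cite{BRSS}. The effect of additional particles has been determined for spin 2. Scalars, vectors and a massless graviton do not lower $d$ \cite{BHR}, whereas Kaluza--Klein theories reach $d=2$ \cite{BH2}.

These computations treat one spin at a time, and the number of tensor structures grows like $J^4$. The bounds known for all spins are of another kind. They assume a coupling to photons or gravitons, and use Compton scattering \cite{PR}, \cite{AHH}, \cite{FM} or causality \cite{AKT}. As far as we know, (\ref{dJ}) has remained open for every $J\ge3$, and no lower bound on $d$ has been proved for these spins with an arbitrary finite spectrum. We settle both questions, without listing the vertices.

Two tools are taken from earlier work. The first is the complex shift of all external momenta \cite{CEK}, in the version of \cite{Ema} where each momentum moves along its own polarization vector. We use it to show that a slowly growing contact amplitude is divisible by a high power of the determinant of the four polarization vectors. The second tool is superconvergence \cite{AFRF}, which we use along the shift of \cite{BCFW} and in the shock wave form of \cite{KKSZ}. Regge behaviour has been used to restrict the cubic vertices of a massive spin-2 particle in \cite{KPQ}. Here the Regge behaviour is deduced from the fixed-angle growth. The cubic vertices become operators between spaces of symmetric tensors, and the sum rules become relations between these operators and their adjoints. One of these relations turns out to contain a sum of squares.

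Section 2 fixes the notation and the assumptions. In Section 3 we determine the contact amplitudes of minimal growth. Section 4 introduces the shock operators. In Section 5 we study the Regge limit and bound $d$ in terms of the highest exchanged spin. In Section 6 we derive two sum rules and bound $d$ in terms of $J$. The conjecture and its extension to finite spectra are proved in Section 7, and Section 8 discusses what is left open. Two algebraic lemmas are proved in the Appendix.

\section{Tree Amplitudes}

\subsection{Polarizations and Kinematics}

We work in complexified Minkowski space $\C^4$, with the bilinear product of signature $(-+++)$. Invariance always means invariance under $G=SO(4,\C)$, so parity is not assumed. All momenta are incoming.

Consider a particle of mass $\mu\ge0$ and integer spin $j$, with momentum $p\neq0$, $p^2=-\mu^2$. A {\it polarization vector} is a vector $\ep\ne0$ with $\ep^2=\ep\cdot p=0$. The {\it polarization space} $H(p)$ is the span of the tensors $\ep^{\otimes j}$ in the $j$-th symmetric power of $p^\perp$ if $\mu>0$, and of $p^\perp/\C p$ if $\mu=0$. It carries a non-degenerate bilinear form $\langle\cdot,\cdot\rangle$, which is positive on real tensors when $p$ is real. We identify homogeneous polynomials of degree $j$ in $\ep$ with linear forms on $H(p)$. For $\mu=0$ the polynomials are required to be invariant under $\ep\to\ep+cp$.

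The external particle $\Phi$ has mass $m>0$ and integer spin $J\ge1$. Let $\M$ be the variety of quadruples $(p_1,\dots,p_4)$ with $p_a^2=-m^2$ and $\sum p_a=0$. Let $\K$ be the variety of such quadruples together with polarization vectors $\ep_1,\dots,\ep_4$. It is irreducible and normal (Lemma \ref{variety}). We put
$$s=-(p_1+p_2)^2,\qquad t=-(p_1+p_3)^2,\qquad u=-(p_1+p_4)^2 .$$
A {\it regular amplitude of spin} $J'$ is an invariant regular function on $\K$ which is homogeneous of degree $J'$ in each $\ep_a$. If it is non-zero, then $J'\geq 0$. A basic example, of spin 1, is
\begin{equation}
D=\det(\ep_1,\ep_2,\ep_3,\ep_4).
\end{equation}

\subsection{Basic Assumptions}

Let $\X$ be a finite set of particles $X$, of masses $m_X\ge0$ and integer spins $j_X$. It may contain $\Phi$, and it may be empty. Each $X$ is described by a real field, so a charged particle counts as two. For each $X$ we are given a cubic vertex $V_X$ with legs $\Phi,\Phi,X$. This is an invariant polynomial in the momenta and polarizations, considered on complex on-shell configurations whose three momenta span a plane. It is symmetric in identical legs and satisfies the reality condition
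\begin{equation}\label{real}
\overline{V_X(p,\ep)}=V_X(-\bar p,\bar\ep),
\end{equation}
as does every vertex of a real Lagrangian. We assume $V_X\ne0$, since a vertex which vanishes on shell produces no pole.

A {\it tree amplitude} is a permutation symmetric function of the form
\begin{equation}\label{tree}
A=C+\sum_{X\in\X}\left(\frac{R^s_X}{m_X^2-s}+\frac{R^t_X}{m_X^2-t}+\frac{R^u_X}{m_X^2-u}\right).
\end{equation}
Here $C$ and the numerators are invariant polynomials, of degree $J$ in each $\ep_a$. On the pole $s=m_X^2$ we require, with $p_{12}=p_1+p_2$,
\begin{equation}\label{fact}
R^s_X=\sum_h V_X(p_1,\ep_1;p_2,\ep_2;-p_{12},e_h)\,V_X(p_3,\ep_3;p_4,\ep_4;p_{12},e_h)
\end{equation}
whenever both triples of momenta span a plane. The $e_h$ form an orthonormal basis of the polarization space of $X$. The analogous conditions are imposed in the other two channels. These properties hold for the sum of tree diagrams in any local Lorentz invariant theory with finitely many particles of positive norm and finitely many derivatives.

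If $\X$ is empty we call $A$ a {\it contact amplitude}. Otherwise we write
$$j=\max_{X\in\X}j_X .$$
Let $K$ be the number of distinct masses $\mu$ in $\X$, and put $\Pi=\prod_\mu(\mu^2-s)(\mu^2-t)(\mu^2-u)$. Then $\Pi A$ is a polynomial.

\subsection{The Growth of an Amplitude}

Put $E=m(w+w^{-1})/2$ and $P=m(w-w^{-1})/2$. Let $\vec v_1=-\vec v_2=(0,0,1)$, $\vec v_3=-\vec v_4=(\sin\theta,0,\cos\theta)$ and $\vec y=(0,1,0)$. The centre of mass momenta are
\begin{equation}\label{cm}
p_a=(E,P\vec v_a)\quad(a=1,2),\qquad p_a=-(E,P\vec v_a)\quad(a=3,4),
\end{equation}
so that
$$s=4E^2,\qquad t=-2P^2(1-\cos\theta),\qquad stu=(4EP^2\sin\theta)^2 .$$
An orthonormal basis of $p_a^\perp$ is
$$e_a^L=(P,E\vec v_a)/m,\qquad e_a^\parallel=(0,\vec y\times\vec v_a),\qquad e^\perp=(0,\vec y).$$
We denote the components of $\ep_a$ in this basis by $\xi_a=(\xi_a^L,\xi_a^\parallel,\xi_a^\perp)$.

In these variables a regular amplitude $F$ is a Laurent polynomial in $w$ and $e^{i\theta}$. Its coefficients are polynomial functions on the product of the four null cones $\xi_a^2=0$. The {\it growth} $d(F)$ is the degree of $F$ in $w$, with $d(0)=-\infty$. The coefficients lie in an integral domain, so
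\begin{equation}\label{add}
d(FF')=d(F)+d(F').
\end{equation}
For a tree amplitude we put $d(A)=d(\Pi A)-6K$. Thus the largest helicity amplitude behaves like $E^{d(A)}$ at generic fixed angle. This is the exponent considered in \cite{BH}.

For real momenta, let $\|A\|$ be the Hermitian norm of $A$ as a linear form on $\otimes_aH(p_a)$.

\begin{lemma}\label{norm}
The norm $\|A\|$ depends only on $s$ and $t$. If $d$ is an integer with $d\ge d(A)$, then for real momenta
$$\|\Pi A\|^2\le \mathrm{const}\,(1+|s|+|t|)^{d+6K}.$$
\end{lemma}

\pf The orthogonal projector on $H(p)$ is polynomial in $p$ on the mass shell. Hence $\|\Pi A\|^2$ is an invariant polynomial in the momenta. By Lemma \ref{variety} it is a polynomial in $s$ and $t$. Evaluating it on (\ref{cm}) at a generic angle shows that its total degree is $d(\Pi A)$. \qed

\section{Contact Amplitudes}

The results of this section concern all regular amplitudes. Neither reality nor permutation symmetry is needed before Corollary \ref{contact}.

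\subsection{A Vanishing Lemma}

\begin{lemma}\label{line}
Let $F$ be a regular amplitude of spin $J'$ with $d(F)<4J'$. Then $F$ vanishes at every point of $\K$ where $D=0$ and $\ep_a\cdot\ep_b\ne0$ for all $a\ne b$.
\end{lemma}

\pf (i) At such a point any three of the $\ep_a$ have non-zero Gram determinant. So there is a relation $\sum c_a\ep_a=0$ with all $c_a\neq0$. Keep the $\ep_a$ fixed and put
$$p_a(z)=p_a+zc_a\ep_a,\qquad z\in\C .$$
This line lies in $\K$, so $F$ restricts to a polynomial in $z$.

The coefficient of $z^2$ in $s$ is $-2c_1c_2\,\ep_1\cdot\ep_2\ne0$, and similarly for $t$ and $u$. For large $z$, Lemma \ref{variety} brings the momenta to the form (\ref{cm}), and we may take $|w|\ge1$. Then $|w|$ is of the order of $|z|$. Also $\cos\theta$ has a finite limit, so $e^{\pm i\theta}$ stay bounded.

(ii) The components of the polarization vectors in the new frame can be read from invariants:
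$$\ep_1\cdot p_2=-\frac{2EP}{m}\,\xi_1^L,\qquad \det(\ep_a,p_1,p_2,p_3)=\pm2EP^2\sin\theta\;\xi_a^\perp .$$
Formul\ae\ like the first one hold for the other $\xi_a^L$. The product $\ep_1\cdot p_2$ is $O(z)$, while $EP$ is of order $z^2$. Hence $\xi_a^L=O(z^{-1})$.

By momentum conservation, the determinant equals $\pm\det(\ep_a,p_a,p_b,p_c)$ for distinct $a,b,c$. It is $O(z^2)$, because $\ep_a\wedge p_a(z)$ is constant. Since $stu$ is of order $z^6$, we get $\xi_a^\perp=O(z^{-1})$. Finally $\xi_a$ is null, so $\xi_a^\parallel=O(z^{-1})$ as well.

(iii) It follows that $F=O(z^{d(F)-4J'})$ on the line. A polynomial which tends to zero at infinity vanishes, in particular at $z=0$. \qed

\subsection{The Structure Theorem for Contact Amplitudes}

\begin{thm}\label{structure}
Let $F$ be a non-zero regular amplitude of spin $J$, and let $d=d(F)$. Then $d\ge3J$. If $d<4J$, then $F$ is $D^{4J-d}$ times a regular amplitude. Moreover $d=3J$ iff $F$ is a constant multiple of $D^J$.
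\end{thm}

\pf (i) We have $d(D)=3$. Indeed $e_a^L=\pm p_a/m+O(w^{-1})$, and $e_a^\parallel$, $e^\perp$ are bounded. Since $\det(p_1,p_2,p_3,p_4)=0$, we get $D=O(w^3)$. The coefficient of $\xi_1^L\xi_2^L\xi_3^L\xi_4^\perp$ is $\pm2EP^2\sin\theta/m^3+O(w^2)$.

(ii) We claim that the set where $D=\ep_1\cdot\ep_2=0$ has codimension at least two in $\K$. By Lemma \ref{variety} it is enough to check this in the fibre over momenta no two of which are parallel.

In this fibre $\ep_1\cdot\ep_2=0$ is a hypersurface. The plane $p_1^\perp\cap p_2^\perp$ contains at most two null directions. So $\ep_1$ and $\ep_2$ are linearly independent at the generic point of each component of the hypersurface. Then $\det(\ep_1,\ep_2,\cdot,\cdot)$ is an area form on the quotient of $\C^4$ by their span. If it vanished on $p_3^\perp\times p_4^\perp$, both hyperplanes would have the same line as image in the quotient. They would then coincide, which is excluded. The polarization vectors span $p_a^\perp$, so the claim follows.

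The same holds for every pair of indices. Hence Lemma \ref{line} applies at the generic point of every irreducible component $Y$ of the hypersurface $D=0$.

(iii) Choose integers $a\ge0$ and $b\ge1$ with
$$\frac ab=\min_Y\frac{\mathrm{ord}_YF}{\mathrm{ord}_YD}.$$
The function $F'=F^b/D^a$ has no pole along any divisor. Since $\K$ is normal, $F'$ is a regular amplitude. Its spin is $bJ-a$, so $a/b\le J$. By (\ref{add}) its growth is $bd-3a$.

By the choice of $a/b$, the function $F'$ does not vanish identically on some component $Y$. Lemma \ref{line} therefore gives $bd-3a\ge4(bJ-a)$. We obtain
$$4J-d\le\frac ab\le J .$$
This proves $d\ge3J$. By normality it also proves the divisibility.

(iv) If $d=3J$, then $F/D^J$ is a regular amplitude of spin zero and growth zero. By Lemma \ref{variety} it is a polynomial in $s$ and $t$, hence a constant. The converse follows from (i). \qed

\begin{cor}\label{contact}
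The minimal growth of a non-zero contact amplitude is the number $d_J$ of (\ref{dJ}).
\end{cor}

\pf For odd $J$ the function $D^J$ is antisymmetric, so a symmetric amplitude cannot have growth $3J$. This gives the lower bound. For even $J$ it is attained by $D^J$. For odd $J$ it is attained by
$$D^{J-1}\big[(\ep_1\cdot\ep_2)(\ep_3\cdot\ep_4)+(\ep_1\cdot\ep_3)(\ep_2\cdot\ep_4)+(\ep_1\cdot\ep_4)(\ep_2\cdot\ep_3)\big].$$
The bracket has growth 4, because its purely longitudinal component has leading term $(s^2+t^2+u^2)/4m^4$. Both examples come from real quartic potentials. \qed

\section{Shock Operators}

Fix real future null vectors $n,\bar n$ with $n\cdot\bar n=-1$. Let $T\cong\C^2$ be their orthogonal complement, with a real orthonormal basis. For $l\in T$ define $N_l\in G$ by
$$N_ln=n,\qquad N_le=e+(e\cdot l)n\quad(e\in T),\qquad N_l\bar n=\bar n+l+\tfrac12l^2n .$$
Then $N_lN_{l'}=N_{l+l'}$. For a particle $Z$ we put
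$$p_Z(l)=\bar n+l+\tfrac12(m_Z^2+l^2)n=N_lp_Z(0),\qquad H_Z=H(p_Z(0)).$$
The polarizations at $p_Z(l)$ are the tensors $N_l\psi$ with $\psi\in H_Z$. Adjoints are taken with respect to real orthonormal bases of the spaces $H_Z$. The rotations of $T$ act on $H_Z$, and their weights are called helicities. For $Z=\Phi$ we write $p(l)$. We have $p(0)^\perp=T\oplus\C e_0$, where $e_0=p(0)/m-mn$.

Label the legs of $V_X$ by $Y,Z,Z'$, in any order. Let $k\in T$ with $k\ne0$ and $k^2=-m_Y^2$. The {\it shock operator} $O^Y_{Z'Z}(k):H_Z\to H_{Z'}$ is defined by
\begin{equation}\label{shock}
\langle\chi,O^Y_{Z'Z}(k)\psi\rangle=V_X\big(k+zn,\,n;\ p_Z(l),\,N_l\psi;\ -p_{Z'}(l+k),\,N_{l+k}\chi\big).
\end{equation}
Here the leg $Y$ has momentum $k+zn$ and polarization vector $n$. The number $z$ is fixed by momentum conservation.

\begin{lemma}\label{shocklemma}
(a) The operator (\ref{shock}) does not depend on $l$. It is polynomial in $k$ and covariant under the rotations of $T$.

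(b) We have $O^Y_{Z'Z}(k)^\dagger=O^Y_{ZZ'}(-\bar k)$.

(c) The function $k\mapsto O^Y_{Z'\Phi}(k)$ is not identically zero.
\end{lemma}

\pf (a) The transformation $N_{l'}$ fixes $n$ and replaces $l$ by $l+l'$ in (\ref{shock}). For $l=0$ all arguments of $V_X$ are polynomial in $k$. The covariance follows from the invariance of $V_X$.

(b) Take the complex conjugate of (\ref{shock}) and use (\ref{real}). The result is the vertex in which $Z'$ comes in with momentum $p_{Z'}(\bar l+\bar k)$, the leg $Y$ has transverse momentum $-\bar k$, and $Z$ goes out with momentum $p_Z(\bar l)$.

(c) Choose a configuration with $V_X\ne0$. The function $\ep_Y\cdot p_Z$ does not vanish identically on any component of the cone of polarization vectors of $Y$. For $m_Y>0$ this holds because the cone is irreducible and spans $p_Y^\perp$, while $p_Z$ is not parallel to $p_Y$. For $m_Y=0$ each component is a null plane equal to its own orthogonal complement, and $p_Z^2=-m^2\neq0$.

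So we may assume $\ep_Y\cdot p_Z=-1$. The group $G$ is transitive on non-zero null vectors, so we may also assume $\ep_Y=n$. Then $p_Z=p(l)$ and $p_Y=k+zn$ with $k^2=-m_Y^2$. If $k$ were zero, then $Y$ would be massless and $Z'=\Phi$, so $z=0$ and $p_Y=0$. This is excluded. The configuration is therefore of the form (\ref{shock}). \qed

We need two special cases. With $\omega_\varphi=(\cos\varphi,\sin\varphi)\in T$, put
$$O_X(\varphi)=O^\Phi_{X\Phi}(im\omega_\varphi),\qquad W_X(k)=O^X_{\Phi\Phi}(k).$$
The vector $k=im\omega_\varphi$ satisfies $-\bar k=k$. Hence
\begin{equation}\label{adj}
O^\Phi_{\Phi X}(im\omega_\varphi)=O_X(\varphi)^\dagger,\qquad W_X(-\bar k)=W_X(k)^\dagger .
\end{equation}
The points $im\omega_\varphi$ are Zariski dense in the conic $k^2=-m^2$. So $O_X(\varphi)$ is a non-zero trigonometric polynomial.

\section{The Regge Limit}

In this section and the next, $A$ is a tree amplitude with $\X$ non-empty, and $d$ is any integer with $d\ge d(A)$.

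\subsection{The Regge Exponent}

Let $\Lambda_\nu$ be the boost $n\mapsto\nu n$, $\bar n\mapsto\bar n/\nu$. Let $S=\mathrm{diag}(-1,1)$ act on $T$. Let $L\in G$ be the real involution which exchanges $n$ and $\bar n$ and acts by $S$ on $T$. Put $B_{\nu,l}=\Lambda_\nu LN_{Sl}$, so that
$$B_{\nu,l}\,p(0)=\nu n+l+\frac{m^2+l^2}{2\nu}\,\bar n .$$
For $l,l'\in T$ with $l^2=l'^2$, put $k=l-l'$ and consider the momenta
\begin{equation}\label{lf}
p_1=B_{\nu,l}\,p(0),\quad p_3=-B_{\nu,l'}\,p(0),\quad p_2=p(-k/2),\quad p_4=-p(k/2).
\end{equation}
They belong to $\M$, and
\begin{equation}\label{st}
t=-k^2,\qquad s=2m^2+\frac{k^2}2+2\nu+\frac{(m^2+l^2)(m^2+k^2/4)}{2\nu}.
\end{equation}
We identify the four polarization spaces with $H_\Phi$ by means of $B_{\nu,l}$, $B_{\nu,l'}$ and $N_{\mp k/2}$. Then $A$ takes values in $\mathrm{End}\,H_\Phi\otimes\mathrm{End}\,H_\Phi$. The first factor refers to $1\to3$ and the second to $2\to4$. For real $l,l'$ and $\nu>0$ the identifications are unitary.

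For the rest of this section we take $l=-l'=k/2$. We expand at $\nu=\infty$:
$$A=\sum_qg_q(k)\,\nu^q .$$
The sum is over integers $q$ bounded from above. We also put $\Pi_t(k)=\prod_\mu(k^2+\mu^2)$.

\begin{prop}\label{regge}
(a) The function $\Pi_tg_q$ is a polynomial in $k$ of degree at most $d+2K-2q$.

(b) For $k\ne0$ with $k^2=-\mu^2$, the value of $(k^2+\mu^2)g_q$ is zero if $q>j$. For $q=j$ it is
$$(-1)^j\sum_{X:\ m_X=\mu,\ j_X=j}W_X(-Sk)\otimes W_X(k).$$

(c) Let $\alpha=\max(j,\lfloor d/2\rfloor)$. Then $\|A\|=O(s^\alpha)$ as $s\to\infty$ at fixed $t<0$.
\end{prop}

\pf (a) The function $\Pi A$ is a Laurent polynomial in $\nu$ and a polynomial in $k$. Give $\nu$ weight 2 and $k$ weight 1. Under $(\nu,k)\to(\lambda^2\nu,\lambda k)$ we have $s,t=O(\lambda^2)$. Lemma \ref{norm}, applied for real $k$ and $\nu>0$, shows that $\Pi A$ has weighted degree at most $d+6K$. By (\ref{st}),
$$\Pi/\Pi_t=(-4\nu^2)^K\Big(1+\sum_{i\ge1}\pi_i(k)\nu^{-i}\Big),\qquad\deg\pi_i\le2i .$$
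The expansion of the inverse has polynomial coefficients and weighted degree at most $-4K$. This proves (a).

(b) The value in question is the coefficient of $\nu^q$ in the sum of the $R^t_X$ with $m_X=\mu$. The exchanged momentum is $p_1+p_3=k$, and it is fixed by $\Lambda_\nu$. In the factorization formula only the vertex containing the legs 1 and 3 depends on $\nu$. By invariance, this dependence is the action of $\Lambda_\nu^{-1}$ on the polarization of $X$.

The eigenvalues of $\Lambda_\nu^{-1}$ on this polarization space are powers $\nu^h$ with $|h|\le j_X$. The eigenspace of $\nu^{j_X}$ is spanned by $\bar n^{\otimes j_X}$. The dual element of an eigenbasis is $(-1)^{j_X}n^{\otimes j_X}$. Hence $R_X^t$ has degree at most $j_X$ in $\nu$.

In the coefficient of $\nu^{j_X}$, the vertex with the legs 2 and 4 is $W_X(k)$. The other vertex is taken at $\nu=1$, and its leg $X$ has momentum $-k$ and polarization vector $\bar n$. Applying $L$ turns it into $W_X(-Sk)$.

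(c) The polynomials $k^2+\mu^2$ are square-free and pairwise coprime. So, by (a) and (b), $g_q$ is a polynomial of degree at most $d-2q$ when $q>j$. Therefore $g_q=0$ for $q>\alpha$. \qed

\subsection{A Bound from the Highest Exchanged Spin}

\begin{thm}\label{highest}
If $\X$ is non-empty, then $d(A)\ge2j-2$.
\end{thm}

\pf (i) Fix a real $y\ne0$ and restrict $g_j$ to the line $k=(ix,y)$. Apply the linear form $F\otimes F'\mapsto(-1)^j\,\mathrm{tr}(FF')$. This gives a rational function $\gamma(x)$. By Proposition \ref{regge}(a), $\gamma=O(x^{d-2j})$ at infinity.

On this line $k^2+\mu^2=x_\mu^2-x^2$, where $x_\mu=\sqrt{y^2+\mu^2}>0$. So $\gamma$ has at most simple poles, at $x=\pm x_\mu$. For real $x$ we have $-Sk=-\bar k$. Proposition \ref{regge}(b) and (\ref{adj}) now give
$$\gamma(x)=\text{polynomial}+\sum_\mu\frac1{2x_\mu}\left(\frac{\rho_\mu^+}{x_\mu-x}+\frac{\rho_\mu^-}{x_\mu+x}\right),$$
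where
$$\rho_\mu^\pm=\sum_{X:\ m_X=\mu,\ j_X=j}\big\|W_X(\pm ix_\mu,y)\big\|^2\ge0 .$$
Here and below the norm of an operator is the Hilbert--Schmidt norm.

(ii) As $y$ varies, the points $(\pm ix_\mu,y)$ are Zariski dense in the conic $k^2=-\mu^2$. This includes the reducible case $\mu=0$. By Lemma \ref{shocklemma}(c) we can choose $y$ so that some $\rho_\mu^\pm$ is positive. The coefficient of $x^{-2}$ in the expansion of $\gamma$ at infinity is then
$$-\tfrac12\sum_\mu(\rho_\mu^++\rho_\mu^-)\ne0 .$$
Hence $d-2j\ge-2$. \qed

\section{Superconvergence}

\subsection{Two Sum Rules}

Put
$$\Delta_X(\vartheta)=m_X^2-m^2+m^2\cos\vartheta .$$
The first relation below is the commutativity of shocks of \cite{KKSZ}.

\begin{prop}\label{sumrules}
Let $\alpha$ be as in Proposition \ref{regge}. If $\alpha\le2J-2$, then for all $\varphi,\varphi'$
\begin{equation}\label{first}
\sum_X\big[O_X(\varphi')^\dagger O_X(\varphi)-O_X(\varphi)^\dagger O_X(\varphi')\big]=0 .
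\end{equation}
If $\alpha\le2J-3$, then also
\begin{equation}\label{second}
\sum_X\Delta_X(\varphi-\varphi')\big[O_X(\varphi')^\dagger O_X(\varphi)+O_X(\varphi)^\dagger O_X(\varphi')\big]=0 .
\end{equation}
\end{prop}

\pf (i) Put $\vartheta=\varphi-\varphi'$. By continuity we may assume that $\omega_\varphi+\omega_{\varphi'}\neq0$, and that $m^2(\omega_\varphi+\omega_{\varphi'})^2\neq m_X^2$ for all $X$. In (\ref{lf}) take
$$l=\kappa\,\omega_\varphi,\qquad l'=-\kappa\,\omega_{\varphi'} .$$
Expand $A$ at $\nu=\infty$. The coefficients are rational functions of $\kappa$. They have poles only where $k^2+m_X^2=0$ for some $X$, so they are regular at $\kappa=im$.

For real $\kappa\ne0$ the momenta are real and $t<0$ is fixed. Since $\|A\|$ depends only on $s$ and $t$, Proposition \ref{regge}(c) shows that the coefficients of $\nu^q$ with $q>\alpha$ vanish. They therefore vanish identically, and $A=O(\nu^\alpha)$ at $\kappa=im$ as well.

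(ii) Now put $\kappa=im$. Then $l^2=l'^2=-m^2$, and
$$p_1=im\omega_\varphi+\nu n,\qquad p_3=im\omega_{\varphi'}-\nu n .$$
For $l^2=-m^2$, the definitions give $N_{Sl}(me_0-Sl)=\bar n$. Hence
$$B_{\nu,l}(me_0-Sl)=\nu n ,$$
and the same holds for $l'$. So $n$ is a polarization vector of the legs 1 and 3. In our frames it is $\nu^{-1}$ times a vector independent of $\nu$.

Let ${\cal A}(\nu)\in\mathrm{End}\,H_\Phi$ be the amplitude with $\ep_1=\ep_3=n$. By homogeneity and (i),
\begin{equation}\label{decay}
{\cal A}(\nu)=O(\nu^{\alpha-2J}).
\end{equation}

(iii) All arguments of ${\cal A}$ are polynomial in $\nu$, and $t$ is constant. By (\ref{st}),
$$m_X^2-s=\Delta_X(\vartheta)-2\nu,\qquad m_X^2-u=\Delta_X(\vartheta)+2\nu .$$
On the pole $s=m_X^2$, the particle 2 absorbs the leg 1 and becomes $X$, which then absorbs the leg 3. Both vertices in (\ref{fact}) have the form (\ref{shock}). By (\ref{adj}) their product is $O_X(\varphi')^\dagger O_X(\varphi)$. On the pole $u=m_X^2$ the legs 1 and 3 are interchanged. Therefore
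$${\cal A}(\nu)=\text{polynomial}+\sum_X\left(\frac{O_X(\varphi')^\dagger O_X(\varphi)}{\Delta_X(\vartheta)-2\nu}+\frac{O_X(\varphi)^\dagger O_X(\varphi')}{\Delta_X(\vartheta)+2\nu}\right).$$
The coefficients of $\nu^{-1}$ and $\nu^{-2}$ at infinity are $-1/2$ and $-1/4$ times the left hand sides of (\ref{first}) and (\ref{second}). The statement follows from (\ref{decay}). \qed

\subsection{Consequences of the Sum Rules}

\begin{thm}\label{exchange}
Suppose that $\X$ is non-empty. Then $d(A)\ge4J-6$. If $j\ne2J-2$, then $d(A)\ge4J-4$.
\end{thm}

\pf (i) For $j\ge2J-2$ both statements follow from Theorem \ref{highest}. So let $j\le2J-3$, and suppose that $d(A)\le4J-5$. With $d=4J-5$ we have $\alpha=2J-3$, so (\ref{second}) holds.

(ii) Write $O_X(\varphi)=\sum_rO_{X,r}\,e^{ir\varphi}$. Take the trace of (\ref{second}), and average over $\varphi$ at fixed $\vartheta=\varphi-\varphi'$. The result is
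$$\sum_X\big(m_X^2-m^2+m^2\cos\vartheta\big)\sum_r\|O_{X,r}\|^2\cos r\vartheta=0\qquad\text{for all }\vartheta .$$
The $O_X$ are non-zero, so there is a largest value $r_0$ of $|r|$ for which some $O_{X,r}\ne0$. The coefficient of $\cos(r_0+1)\vartheta$ on the left is a positive multiple of
$$m^2\sum_X\sum_{|r|=r_0}\|O_{X,r}\|^2>0 .$$
This is a contradiction. \qed

\begin{rem}\rm
The exception $j=2J-2$ is needed, at least for $J=2$. In five-dimensional gravity on a circle, a massive spin-2 particle exchanges finitely many particles of spin at most 2, and its amplitude has growth $2=4J-6$ \cite{BHR}, \cite{BH2}.
\end{rem}

For a single particle of odd spin, the first sum rule is already impossible.

\begin{prop}\label{odd}
Let $J\ge3$ be odd and $\X=\{\Phi\}$. Then $d(A)\ge4J-2$.
\end{prop}

\pf Suppose that $d(A)\le4J-3$. With $d=4J-3$ we have $\alpha=2J-2$, so (\ref{first}) holds. The vertex is symmetric in its three legs. By (\ref{adj}), the operators $O_\Phi(\varphi)$ are therefore Hermitian, and (\ref{first}) says that they commute.

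It follows that their Fourier coefficients $O_r$ commute, and $O_r^\dagger=O_{-r}$. So each $O_r$ is normal. By rotation covariance, $O_r$ shifts the helicity by $|r|$ units in a fixed direction. It is thus nilpotent for $r\ne0$, and a normal nilpotent operator is zero.

Hence $O^\Phi_{\Phi\Phi}(k)=O_0$ for all $k$, and $O_0$ commutes with the rotations of $T$. Lemma \ref{helicity} now gives $V_\Phi=0$, contrary to our assumption. \qed

\section{The Minimal Growth}

We use one published result. For a single particle of spin 1 or 2, every non-zero tree amplitude has growth at least 4 or 6, respectively \cite{BH}. It enters only in the cases $J=1,2$ of the next theorem.

\begin{thm}\label{main}
In a theory whose only particle is $\Phi$, the minimal growth of a non-zero tree amplitude is $3J$ for even $J$ and $3J+1$ for odd $J$. For $J\ge5$ every amplitude of minimal growth is a contact amplitude. For even $J\ge6$ it is a constant multiple of $D^J$.
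\end{thm}

\pf Corollary \ref{contact} shows that $d_J$ is attained, and that it is minimal among contact amplitudes. It remains to consider $\X=\{\Phi\}$, and by \cite{BH} we may assume $J\ge3$.

For odd $J$, Proposition \ref{odd} gives $d(A)\ge4J-2\ge3J+1$. The last inequality is strict for $J\ge5$. For even $J\ge4$ we have $j=J\ne2J-2$, so Theorem \ref{exchange} gives $d(A)\ge4J-4\ge3J$. The last inequality is strict for $J\ge6$. The uniqueness follows from Theorem \ref{structure}. \qed

\begin{thm}\label{spectrum}
Let $J\ge3$, and let the theory contain any finite set of further particles, massive or massless, of arbitrary spins. Then every non-zero tree amplitude of four particles $\Phi$ satisfies
$$d(A)\ge\min(d_J,\,4J-6)\ge6 .$$
For $J\ge6$ the minimal growth is still $d_J$. The same is true for $J=4,5$ unless the highest exchanged spin is $2J-2$.
\end{thm}

\pf Combine Corollary \ref{contact} with Theorem \ref{exchange}. We have $4J-6\ge d_J$ for $J\ge6$, and $4J-4\ge d_J$ for $J\ge4$. \qed

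\section{Conclusions}

We have proved the conjecture of \cite{BH} for all spins. We have also shown that finitely many additional particles cannot make a non-zero tree amplitude of a massive particle of spin $J\ge3$ bounded at high energy. This applies in particular to a particle coupled to gravity. Its gravitational vertex is non-zero, so by Theorem \ref{exchange} the amplitude cannot vanish.

The finiteness assumptions are used throughout. With infinitely many particles, or infinitely many derivatives, the amplitude is no longer a rational function. Our results therefore say nothing against string theory. They also concern tree level only.

We do not know whether the bounds of Theorem \ref{exchange} are optimal for $J\ge3$. The Compton amplitudes of \cite{FM} suggest that $4J-2$ may be the true value in many cases. Theorem \ref{spectrum} also leaves open whether additional particles can lower the growth below $d_J$ for $J=3$, or for $J=4,5$ with highest exchanged spin $2J-2$.

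Finally, the determinant $D$ is special to four dimensions and to integer spin. The minimal growth in higher dimensions, and for fermions, remains to be found.

\section{Appendix}

\subsection{The Kinematic Variety}

\begin{lemma}\label{variety}
(a) Every point of $\M$ with $stu(s-4m^2)\ne0$ is $G$-equivalent to a point (\ref{cm}), with $w,e^{i\theta}\in\C\setminus\{0\}$.

(b) The varieties $\M$ and $\K$ are irreducible and normal. The locus where two momenta are parallel has codimension at least two.

(c) Every invariant regular function on $\M$ is a polynomial in $s$ and $t$. The same holds for every regular amplitude of spin zero.
\end{lemma}

\pf (a) Since $s\ne4m^2$, we can choose $w$ and $\theta$ which give the prescribed values of $s$ and $t$. The Gram determinant of $p_1,p_2,p_3$ is a non-zero constant times $stu$. So these vectors span a non-degenerate subspace of dimension three. By Witt's theorem the two configurations are related by an orthogonal transformation. If its determinant is $-1$, we compose it with the reflection in $e^\perp$.

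(b) The variety $\M$ is defined by eight equations in $\C^{16}$. Their differentials are independent unless all momenta are parallel, which happens on a set of dimension three. So $\M$ is a complete intersection of dimension eight, smooth in codimension one. By Serre's criterion it is normal.

Each locus $s=\mathrm{const}$ has dimension at most seven. Indeed, a non-zero $p_{12}$ with given square depends on three parameters, and then $p_1$ and $p_3$ depend on two each. The locus $p_{12}=0$ has dimension six. The same holds for $t$ and $u$. By (a), the image of $G\times(\C\setminus\{0\})^2$ is dense in $\M$, so $\M$ is irreducible.

The loci $p_1=-p_2$ and $p_1=p_2$ have dimensions six and five. Finally, $\K\to\M$ is a smooth fibration whose fibre is a product of four punctured quadric cones. So $\K$ is also irreducible and normal.

(c) The group $G$ is reductive, so an invariant regular function on $\M$ extends to an invariant polynomial in $p_1,p_2,p_3$. By the first fundamental theorem of invariant theory, this is a polynomial in their scalar products. A regular amplitude of spin zero is a regular function on a product of projective conics in each fibre. It therefore comes from $\M$. \qed

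\subsection{Helicity Preserving Vertices}

\begin{lemma}\label{helicity}
Let $J$ be odd, and let $V$ be a symmetric vertex with three legs $\Phi$. If $O^\Phi_{\Phi\Phi}(k)$ commutes with the rotations of $T$ for all $k$, then $V=0$.
\end{lemma}

\pf (i) All triples of on-shell momenta which sum to zero and span a plane are $G$-equivalent. So we may take $p_a=imv_a$, where $v_1,v_2,v_3$ are unit vectors at mutual angles $2\pi/3$ in a Euclidean plane. Let $f_a$ be $v_a$ rotated by $\pi/2$ in this plane. Let $f_\pm$ be null vectors orthogonal to the plane, with $f_+\cdot f_-=-1/2$. Up to scale, a generic polarization vector is
$$\ep_a=f_a+x_af_++x_a^{-1}f_- .$$
With $\zeta=e^{2\pi i/3}$ we have, for $a\ne b$,
\begin{equation}\label{products}
\ep_a\cdot\ep_b=-\frac{(x_a-\zeta x_b)(x_a-\bar\zeta x_b)}{2x_ax_b}.
\end{equation}
The function $U=(x_1x_2x_3)^JV$ is a polynomial of degree at most $2J$ in each $x_a$. By invariance under $f_\pm\to\lambda^{\pm1}f_\pm$, it is homogeneous of degree $3J$.

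Consider the element of $G$ which exchanges $v_2$ with $v_3$, and $f_+$ with $-f_-$. It sends $\ep_1(x)$, $\ep_2(x)$, $\ep_3(x)$ to $-\ep_1(1/x)$, $-\ep_3(1/x)$, $-\ep_2(1/x)$. The symmetry of $V$ therefore gives
\begin{equation}\label{bose}
V(x_1,x_2,x_3)=(-1)^JV(x_1^{-1},x_3^{-1},x_2^{-1}).
\end{equation}

(ii) Put $x_1=1$. Since $\ep_1\cdot p_2\ne0$, the configuration can be brought to the form (\ref{shock}), with $\ep_1$ proportional to $n$. Let $e_\pm$ be null vectors spanning $T$, suitably normalized. The null vectors of $p(0)^\perp$ can be written as $\sigma^2e_++\sigma\tau e_0+\tau^2e_-$. The rotations of $T$ act by $(\sigma,\tau)\to(\lambda\sigma,\lambda^{-1}\tau)$.

For $b=2,3$, let $(\sigma_b,\tau_b)$ be the coordinates of $x_b\ep_b$. They are polynomials of degree at most one in $x_b$. By hypothesis $U$ is a form of degree $2J$ in $\sigma_2\tau_3$ and $\tau_2\sigma_3$.

The product $\sigma_b\tau_b$ vanishes exactly when $\ep_b\cdot n=0$. By (\ref{products}) this means $x_b\in\{\zeta,\bar\zeta\}$. If $\tau_2=\tau_3=0$, then $\ep_2$ and $\ep_3$ lie in the null plane spanned by $n$ and $e_+$. They are then orthogonal, so $x_2\ne x_3$ by (\ref{products}). Thus $\sigma_2$ and $\tau_3$ have the same zero, and so do $\tau_2$ and $\sigma_3$.

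Restoring $x_1$ by homogeneity, we find that $x_1^JU$ is a form of degree $2J$, with constant coefficients, in
$$b_+=(x_2-\zeta x_1)(x_3-\zeta x_1),\qquad b_-=(x_2-\bar\zeta x_1)(x_3-\bar\zeta x_1).$$

(iii) Put $\Sigma_1=x_1+x_2+x_3$ and $\Sigma_2=x_1x_2+x_1x_3+x_2x_3$. Then
$$b_+-b_-=(\bar\zeta-\zeta)\,x_1\Sigma_1,\qquad b_+-\zeta b_-=(1-\zeta)\,\Sigma_2 .$$
Hence
$$x_1^JU=\sum_{i=0}^{2J}c_i\,(x_1\Sigma_1)^i\,\Sigma_2^{2J-i}.$$
As a polynomial in $x_1$, the term with index $i$ has order $i$ at zero and degree $2J+i$. The left hand side has order at least $J$ and degree at most $3J$. So only $i=J$ can occur, and
$$V=c_J\big[(x_1+x_2+x_3)(x_1^{-1}+x_2^{-1}+x_3^{-1})\big]^J .$$
For odd $J$ this is compatible with (\ref{bose}) only if $c_J=0$. \qed

\end{document}
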